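\documentclass[reqno,11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\io}{\int_\Omega}
\newcommand{\na}{\nabla}
\newcommand{\ddt}{\frac{d}{dt}}
\newcommand{\Tm}{T_{\max}}
\newcommand{\sys}{\eqref{ueq}--\eqref{ic}}

\begin{document}
\title{Global bounded solutions of the Chaplain--Lolas model\\ with tissue remodeling and nonlinear diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the cancer invasion model
\[
\begin{cases}
u_t=\na\cdot(D(u)\na u)-\chi\na\cdot(u\na v)-\xi\na\cdot(u\na w)+\mu u(1-u-w),\\
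v_t=\Delta v-v+u,\\
w_t=-vw+\eta w(1-u-w)
\end{cases}
\]
with no-flux conditions in a smooth bounded domain of $\R^n$, $n\ge2$, where $D(u)$ grows like $u^{m-1}$ and the remodeling rate $\eta$ is positive. For all $\chi,\xi,\eta>0$ and data of any size, we obtain global bounded solutions if $\mu>0$ and $m>\max\{1,2-\frac4n\}$, or if $\mu=0$ and $m>2-\frac2n$. The latter exponent is optimal. In two and three dimensions with $\mu>0$, every $m>1$ is covered. The solutions are classical for smooth positive $D$ and weak for degenerate $D$.\\[0.2cm]
{\bf Math Subject Classification (2020):} 35K59 (primary), 35K65, 35B45, 92C17\\
{\bf Keywords:} chemotaxis, haptotaxis, tissue remodeling, porous medium diffusion, boundedness
\end{abstract}

\section{Introduction}
An invading tumour dissolves the extracellular matrix (ECM) around it, while the host keeps rebuilding this matrix. Following Chaplain and Lolas \cite{CL}, the process can be described by
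\begin{align}
u_t&=\na\cdot(D(u)\na u)-\chi\na\cdot(u\na v)-\xi\na\cdot(u\na w)+\mu u(1-u-w),\label{ueq}\\
v_t&=\Delta v-v+u,\label{veq}\\
w_t&=-vw+\eta w(1-u-w).\label{weq}
\end{align}
The unknowns are the density $u$ of cancer cells, the concentration $v$ of a matrix degrading enzyme, and the density $w$ of the ECM. The cells climb gradients of the enzyme (chemotaxis) and of the matrix (haptotaxis), and proliferate at rate $\mu$. The term with $\eta$ models the remodeling of tissue. A diffusivity $D(u)$ growing like $u^{m-1}$, $m>1$, describes motion of porous medium type.

For $w\equiv0$ and $\mu=0$ this is the quasilinear Keller--Segel system. In $n$ dimensions its solutions are bounded if $m>2-\frac2n$ \cite{TW12,ISY}, and may be unbounded if $m<2-\frac2n$ \cite{Win10,CS}. Work on the full system has mostly relied on one of two simplifications.

The first is to neglect remodeling. For $\eta=0$ and $\mu>0$, Tao and Winkler \cite{TW11} proved global existence when $m$ is large enough ($m>\frac{26}{21}$ if $n=3$). Boundedness was obtained for $m>2-\frac2n$ by Li and Lankeit \cite{LL} and by Wang \cite{Wang}, and for $m>\frac{2n}{n+2}$ by Zheng \cite{Z17}. A refinement depending on the size of $\mu$ is given in \cite{Z20}. The central tool of \cite{LL} is the one-sided pointwise estimate
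\begin{equation}\label{tao}
-\Delta w\le C(v+1),
\end{equation}
due to Tao \cite{Tao}. It is not available for $\eta>0$, since $\Delta w$ then contains a time integral of $\Delta u$.

The second simplification is to keep $\eta>0$ but take $D$ constant, so that the substitution $ue^{-\xi w}$ (see e.g.\ \cite{FT}) removes the haptotactic term. In the plane, global classical solutions are known for $\mu>0$; see \cite{TW14} for a parabolic-elliptic variant and \cite{PW17,KZ,Jin} for the system above. The three-dimensional results in \cite{Jin,PW18} need further restrictions on the source term, the parameters or the data. For $\mu=0$, planar critical mass phenomena are studied in \cite{JX,MX}, where uniform boundedness requires a smallness condition on the remodeling. A variant with a mostly repulsive signal is treated in \cite{CX}, and weak solutions of a degenerate model without chemotaxis are constructed in \cite{ZSU}. We know of no boundedness result for \eqref{ueq}--\eqref{weq} with both $\eta>0$ and $m>1$.

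We consider \eqref{ueq}--\eqref{weq} in a smooth bounded domain $\Om\subset\R^n$, $n\ge2$, with
\begin{gather}
(D(u)\na u-\chi u\na v-\xi u\na w)\cdot\nu=\partial_\nu v=0\quad\text{on }\partial\Om\times(0,\infty),\label{bc}\\
(u,v,w)(\cdot,0)=(u_0,v_0,w_0)\quad\text{in }\Om.\label{ic}
\end{gather}
Throughout, $\chi,\xi,\eta>0$ and $\mu\ge0$, and for some $\delta\in(0,1]$ and $m>1$,
\begin{equation}\label{D}
D\in C^0([0,\infty)),\qquad \delta s^{m-1}\le D(s)\le\delta^{-1}(1+s)^{m-1}\quad\text{for all }s\ge0.
\end{equation}
For classical solutions we also require
\begin{equation}\label{Dplus}
D\in C^\infty([0,\infty)),\qquad D(0)>0,
\end{equation}
and, for some $\vartheta\in(0,1)$,
\begin{equation}\label{data}
0\le u_0,v_0,w_0\in C^{2+\vartheta}(\Ob),\qquad u_0\not\equiv0,\qquad \partial_\nu u_0=\partial_\nu v_0=\partial_\nu w_0=0\text{ on }\partial\Om.
\end{equation}
Two questions arise:
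\begin{gather}
\text{Does nonlinear diffusion still yield bounded classical solutions for every $\eta>0$?}\tag{Q1}\\
\text{Are there bounded solutions for every $\eta>0$ when $D$ degenerates at $u=0$?}\tag{Q2}
\end{gather}
We answer both in the affirmative under the condition
\begin{equation}\label{m}
m>\max\Big\{1,2-\frac4n\Big\}\ \text{ if }\mu>0,\qquad\qquad m>2-\frac2n\ \text{ if }\mu=0.
\end{equation}

\begin{thm}\label{T1}
Let $\chi,\xi,\eta>0$, $\mu\ge0$, $\delta\in(0,1]$ and $M>0$, and assume \eqref{m}. There is $C>0$ with the following property. If $D$ satisfies \eqref{D} and \eqref{Dplus}, and the data satisfy \eqref{data} and
\begin{equation}\label{M}
\|u_0\|_{L^\infty(\Om)}+\|v_0\|_{W^{1,\infty}(\Om)}+\|w_0\|_{L^\infty(\Om)}\le M,
\end{equation}
then \sys\ has a unique solution in $\big(C_{loc}^{2+\vartheta,1+\vartheta/2}(\Ob\times[0,\infty))\big)^3$. It is nonnegative, and for all $t>0$,
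\begin{equation}\label{bound}
\|u(\cdot,t)\|_{L^\infty(\Om)}+\|v(\cdot,t)\|_{W^{1,\infty}(\Om)}+\|w(\cdot,t)\|_{L^\infty(\Om)}\le C.
\end{equation}
\end{thm}

The second theorem includes the case $D(u)=mu^{m-1}$.

\begin{thm}\label{T2}
Let $\chi,\xi,\eta>0$ and $\mu\ge0$, and assume \eqref{D} and \eqref{m}. Let $u_0,w_0\in L^\infty(\Om)$ and $v_0\in W^{1,\infty}(\Om)$ be nonnegative, with $\sqrt{w_0}\in W^{1,2}(\Om)$. Then \sys\ has a global weak solution in the sense of Definition \ref{weak}, which satisfies \eqref{bound} for some $C>0$ and a.e.\ $t>0$.
\end{thm}

\begin{rem}
If $n\le4$ and $\mu>0$, condition \eqref{m} is just $m>1$. No relation among $\chi,\xi,\eta,\mu$ and the data is needed. Since $2-\frac4n<\frac{2n}{n+2}$, the admissible range for $n\ge3$ is even larger than those obtained without remodeling in \cite{TW11,LL,Wang,Z17}.
\end{rem}

\begin{rem}
For $\mu=0$ the exponent $2-\frac2n$ cannot be lowered, because $w_0\equiv0$ is admissible and \cite{Win10} then provides unbounded solutions in balls. We do not address optimality for $\mu>0$, equality in \eqref{m}, uniqueness of weak solutions, or time-independent bounds for $\na w$.
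\end{rem}

Following \cite{LL}, our $L^p$ estimates and Moser iteration run uniformly in $D$ and without any control of $\na w$. The ODE gives the one-sided estimate
\[
-w_t\le C(1+u+v),
\]
which survives remodeling. To dispose of haptotaxis, we test \eqref{ueq} with functions of the variable $a$ defined by $\int_a^u\frac{D(s)}{s}\,ds=\xi w$, a nonlinear counterpart of $ue^{-\xi w}$. The resulting energies decrease in $w$, so only $-w_t$ has to be estimated. For $m>1$ the error is of lower order than the logistic term, however large $\eta$ is.

Two further steps are needed. For $m\le2-\frac2n$, a localized form of the same test bounds $u$ in a parabolic Morrey space. For classical solvability, a scaling argument shows that $\na a$ depends at most linearly on $\na w$.

Section \ref{s2} introduces the variable $a$ and gives local existence. Theorem \ref{T1} is proved in Section \ref{s3}, and Theorem \ref{T2} in Section \ref{s4}.

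\section{Preliminaries}\label{s2}
We write $\|\cdot\|_\infty$ for the norm of $L^\infty(\Om)$. The first three lemmata recall known estimates.

\begin{lem}\label{GN}
(i) There is $C>0$ such that for all $\eps\in(0,1]$ and $\varphi\in W^{1,2}(\Om)$,
\[
\io\varphi^2\le\eps\io|\na\varphi|^2+C\eps^{-\frac n2}\Big(\io|\varphi|\Big)^2.
\]
(ii) For $s\in(0,1]$ and $L>0$ there is $C>0$ such that $\io|\varphi|^{2+\frac{2s}n}\le C\io|\na\varphi|^2+C$ for all $\varphi\in W^{1,2}(\Om)$ with $\io|\varphi|^s\le L$.
\end{lem}
\begin{proof}
Both follow from the Gagliardo--Nirenberg inequality in the form of \cite[Lemma 2.3]{LL}, combined in (i) with Young's inequality.
\end{proof}

\begin{lem}\label{heat}
The Neumann heat semigroup $e^{s\Delta}$ and its kernel $\Gamma$ satisfy
\begin{equation}\label{kernel}
|\na_x\Gamma(s,x,y)|\le Cs^{-\frac{n+1}2}e^{-|x-y|/\sqrt s}\quad\text{for }0<s\le1.
\end{equation}
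Moreover, $\|\na e^{s\Delta}\varphi\|_\infty\le C\|\varphi\|_{L^1(\Om)}$ for $s\ge1$, and $\|e^{s\Delta}\varphi\|_{W^{1,\infty}(\Om)}\le C\|\varphi\|_{W^{1,\infty}(\Om)}$ for $s>0$.
\end{lem}
\begin{proof}
Estimate \eqref{kernel} is weaker than the classical Gaussian bound, for which see e.g.\ \cite[Lemma 2.2]{SWY}. The other two follow from \eqref{kernel}, the semigroup property, and the identity $\na e^{s\Delta}\varphi(x)=\io\na_x\Gamma(s,x,y)(\varphi(y)-\varphi(x))\,dy$.
\end{proof}

For $x\in\Ob$ and $t\in\R$ let $Q_r=(\Om\cap B_r(x))\times(t-r^2,t]$. By $[\,\cdot\,]_{\kappa,Q}$ we denote the H\"older seminorm with respect to the parabolic distance.

\begin{lem}\label{localest}
Let $0<d_1\le d_2$. There are $r_0\in(0,1]$ and $\kappa\in(0,1)$ such that the following holds for $r\le r_0$, $d_1\le d(\cdot,\cdot)\le d_2$ and $z\in C^{2,1}(\overline{Q_r})$. Boundary conditions refer to $\partial\Om\cap B_r(x)$.

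(i) If $z_t=\na\cdot(d\na z-J)+g$ in $Q_r$ and $(d\na z-J)\cdot\nu=0$, then
\[
r^\kappa[z]_{\kappa,Q_{r/2}}\le C(\Om,d_1,d_2)\sup_{Q_r}\big(|z|+r|J|+r^2|g|\big).
\]

(ii) If $z_t=d\Delta z+g$ in $Q_r$, $\partial_\nu z=0$, $r^\kappa[d]_{\kappa,Q_r}\le d_3$ and $n+2<q<\infty$, then
\[
r\sup_{Q_{r/2}}|\na z|\le C(\Om,d_1,d_2,d_3,q)\Big(\operatorname*{osc}_{Q_r}z+r^{2-\frac{n+2}q}\|g\|_{L^q(Q_r)}\Big).
\]
\end{lem}
\begin{proof}
After rescaling to $r=1$, (i) is the De Giorgi--Nash--Moser estimate and (ii) is the local $W^{2,1}_q$ estimate followed by the Sobolev embedding. See \cite[Ch.~III, IV]{LSU} and \cite[Ch.~VI, VII]{Lie}. The constants are uniform in $r$ because dilation only flattens the boundary.
\end{proof}

From here until the end of Section \ref{s3} we assume \eqref{D}, \eqref{Dplus}, \eqref{data} and \eqref{M}, and we put $W:=\max\{1,M\}$. We extend $D$ to a smooth function on $\R$ with positive infimum. Then
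\begin{equation}\label{flow}
U_w=\frac{\xi U}{D(U)},\qquad U(\sigma,0)=\sigma,
\end{equation}
defines a smooth function $U=U(\sigma,w)$ on $\R^2$ with $U_\sigma>0$ and $U(0,w)=0$. The inverse of $U(\cdot,w)$ is $A(s,w):=U(s,-w)$, and $A_w=-\xi A/D(A)$.

\begin{lem}\label{Ulem}
For $\sigma>0$ we have $U_\sigma=\frac{UD(\sigma)}{\sigma D(U)}$. There is $\lambda=\lambda(\xi,m,\delta,W)\ge1$ such that for $w\in[0,W]$,
\begin{equation}\label{Uest}
\sigma\le U(\sigma,w)\le\lambda\max\{\sigma,1\}\quad\text{if }\sigma\ge0,\qquad U_\sigma(\sigma,w)\ge\frac1\lambda\quad\text{if }\sigma\ge1.
\end{equation}
\end{lem}
\begin{proof}
For the formula, differentiate $\int_\sigma^U\frac{D(s)}s\,ds=\xi w$ with respect to $\sigma$. By \eqref{D}, $0\le\partial_wU^{m-1}\le(m-1)\xi/\delta$. Hence $\sigma\le U\le\lambda_0\max\{\sigma,1\}$, where $\lambda_0^{m-1}=1+(m-1)\xi W/\delta$. For $\sigma\ge1$ it follows that $U_\sigma\ge D(\sigma)/D(U)\ge\delta^2(1+\lambda_0)^{1-m}$.
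\end{proof}

Given $u$ and $w$, we set
\[
a:=A(u,w),\qquad k:=D(u)U_\sigma(a,w).
\]
Since $u=U(a,w)$, \eqref{flow} gives the identity on which everything below rests:
\begin{equation}\label{flux}
D(u)\na u-\xi u\na w=k\na a,\qquad\text{where }k=\frac ua\,D(a)\text{ if }a>0.
\end{equation}
With $h(u,v,w):=-vw+\eta w(1-u-w)$, the problem \eqref{ueq}--\eqref{bc} thus becomes
\begin{equation}\label{asys}
a_t=D(u)\Delta a+F,\quad v_t=\Delta v-v+u,\quad w_t=h(u,v,w),\qquad \partial_\nu a=\partial_\nu v=0,
\end{equation}
where $u=U(a,w)$ and
\begin{equation}\label{F}
F=\frac1{U_\sigma}\Big(\na k\cdot\na a-\chi\na u\cdot\na v-\chi u\Delta v+\mu u(1-u-w)-U_wh\Big).
\end{equation}
Note that $F$ is a smooth function of $a,v,w,\na a,\na v,\na w$ and $\Delta v$, and contains no second derivatives of $w$.

Let $X_T:=C^{2+\vartheta,1+\vartheta/2}(\Ob\times[0,T])$, and let $Y_T$ be the space of all $\varphi$ with $\varphi,\na\varphi\in C^{\vartheta,\vartheta/2}(\Ob\times[0,T])$.

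\begin{lem}\label{local}
There are $\Tm\in(0,\infty]$ and a unique solution of \sys\ which belongs to $X_T^3$ for all $T<\Tm$. If $\Tm<\infty$, then
\begin{equation}\label{ext}
\|a(\cdot,t)\|_{C^{2+\vartheta}(\Ob)}+\|v(\cdot,t)\|_{C^{2+\vartheta}(\Ob)}+\|w(\cdot,t)\|_{C^{1+\vartheta}(\Ob)}\to\infty\quad\text{as }t\nearrow\Tm.
\end{equation}
In $\Ob\times(0,\Tm)$ we have $u>0$, $v\ge0$, $0\le w\le W$ and
\begin{equation}\label{oneside}
-w_t\le W(v+\eta u+\eta W).
\end{equation}
\end{lem}
\begin{proof}
Let $a_0=A(u_0,w_0)$ and $T\le1$. Let $S$ be the set of all $(\tilde a,\tilde w)\in Y_T^2$ with initial value $(a_0,w_0)$ and $\|\tilde a-a_0\|_{Y_T}+\|\tilde w-w_0\|_{Y_T}\le1$. Given such a pair, put $\tilde u=U(\tilde a,\tilde w)$ and solve successively the linear problems
\[
v_t=\Delta v-v+\tilde u,\qquad w_t=h(\tilde u,v,\tilde w),\qquad a_t=D(\tilde u)\Delta a+\tilde F
\]
with $\partial_\nu v=\partial_\nu a=0$ and initial values $v_0,w_0,a_0$. Here $\tilde F$ is \eqref{F} evaluated at $(\tilde a,v,\tilde w)$.

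By the Schauder estimates \cite[Thm.~IV.5.3]{LSU}, the map $(\tilde a,\tilde w)\mapsto(a,v,w_t)$ is bounded and Lipschitz from $S$ to $X_T\times X_T\times Y_T$. Its constants depend on the data only through the norms appearing in \eqref{ext}, and are independent of $T$. For functions $\varphi$ vanishing at $t=0$ we have $\|\varphi\|_{Y_T}\le CT^\theta\|\varphi\|_{X_T}$ and $\|\varphi\|_{Y_T}\le CT^\theta\|\varphi_t\|_{Y_T}$ with some $\theta>0$. Hence $(\tilde a,\tilde w)\mapsto(a,w)$ is a contraction of $S$ for small $T$.

At the fixed point, $w$ solves an ODE whose parameters $a,v$ lie in $X_T$. Differentiating this ODE shows that $w\in X_T$, and that $\partial_\nu w$ solves a homogeneous linear ODE on $\partial\Om$ and thus vanishes. So $u=U(a,w)\in X_T$ and $\partial_\nu u=0$. Existence, uniqueness and \eqref{ext} follow by continuation.

Equation \eqref{ueq} can be read as a homogeneous linear parabolic equation for $u$ with locally bounded coefficients. The maximum principle therefore gives $u>0$, and then $v\ge0$. ODE comparison gives $0\le w\le W$, and \eqref{oneside} follows from \eqref{weq}.
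\end{proof}

\begin{lem}\label{mass}
There is $C=C(\Om,\mu,M)$ such that for all $t\in(0,\Tm)$,
\[
\io u(\cdot,t)+\io v(\cdot,t)+\mu\int_{(t-1)_+}^t\io u^2\le C.
\]
\end{lem}
\begin{proof}
We have $\ddt\io u+\mu\io u^2\le\mu\io u$ and $(\io u)^2\le|\Om|\io u^2$, so $\io u\le W|\Om|$. Integrating in time bounds the third term, and $\ddt\io v+\io v=\io u$ bounds the second.
\end{proof}

\section{A priori bounds and classical solvability. Proof of Theorem \ref{T1}}\label{s3}
Under \eqref{m}, one of the following two cases occurs. In each we define two exponents:
\[
\begin{array}{llll}
\text{(I)}& m>2-\frac2n,& \alpha:=n,&\beta:=m-1+\frac2n,\\[1mm]
\text{(II)}& \mu>0,\ \max\{1,2-\frac4n\}<m\le2-\frac2n,\qquad&\alpha:=2+\frac n2(m-1),\quad&\beta:=1.
\end{array}
\]
In both cases $\alpha\ge2$, $\beta\ge1$ and
\begin{equation}\label{gap}
2-\frac2\alpha<\beta+m-1.
\end{equation}
In case (I), \eqref{gap} is equivalent to $m>2-\frac2n$. In case (II) it reads $\alpha(2-m)<2$, which holds because $\frac n2(2-m)<2$ gives $\alpha(2-m)<2(2-m)+2(m-1)$.

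We fix $T\in(0,\Tm)$ and set
\[
N:=\max\Big\{1,\sup_{t\le T}\|u(\cdot,t)\|_\infty\Big\},\qquad B:=1+\sup_{t\le T}\Big(\|v(\cdot,t)\|_\infty+\|\na v(\cdot,t)\|_\infty^2\Big).
\]
We will estimate each of these numbers by a power of the other. Up to Lemma \ref{bdd}, constants depend only on $\Om,\chi,\xi,\eta,\mu,m,\delta,M$ and on the arguments indicated. In particular they do not depend on $T$ or on the choice of $D$. By Lemma \ref{Ulem},
\begin{equation}\label{au}
0<a\le u\le\lambda\max\{a,1\}\quad\text{in }\Ob\times(0,\Tm).
\end{equation}

The one-sided estimate \eqref{oneside} enters through the following lemma.

\begin{lem}\label{test}
Let $f\in C^1([0,\infty))$ be nonnegative and nondecreasing, and let $0\le\psi\in W^{1,\infty}(\Om)$. Put
\[
\Phi:=\int_0^uf(A(s,w))\,ds,\qquad\Theta:=\int_0^uA(s,w)^{2-m}f'(A(s,w))\,ds.
\]
Then on $(0,\Tm)$, with $C$ independent of $f$ and $\psi$,
\begin{align}
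\ddt\io\psi\Phi&+\frac12\io\psi kf'(a)|\na a|^2+\mu\io\psi f(a)u^2\notag\\
&\le C\io\psi ua^{2-m}f'(a)|\na v|^2+C\io\psi\Theta\,(1+u+v)\notag\\
&\quad+\mu\io\psi f(a)u-\io f(a)(k\na a-\chi u\na v)\cdot\na\psi.\label{testineq}
\end{align}
\end{lem}
\begin{proof}
Regarding $\Phi$ as a function of $(u,w)$, we have $\Phi_t=f(a)u_t+\Phi_ww_t$. By \eqref{ueq}, \eqref{bc} and \eqref{flux},
\begin{align*}
\io\psi f(a)u_t={}&-\io\psi kf'(a)|\na a|^2+\chi\io\psi uf'(a)\na a\cdot\na v\\
&-\io f(a)(k\na a-\chi u\na v)\cdot\na\psi+\mu\io\psi f(a)u(1-u-w).
\end{align*}
Since $u^2/k=ua/D(a)\le ua^{2-m}/\delta$, Young's inequality gives
\[
\chi u\na a\cdot\na v\le\frac k2|\na a|^2+\frac{\chi^2}{2\delta}ua^{2-m}|\na v|^2.
\]
Finally,
\[
0\le-\Phi_w=\xi\int_0^uf'(A)\frac{A}{D(A)}\,ds\le\frac\xi\delta\Theta,
\]
so \eqref{oneside} yields $\Phi_ww_t\le C\Theta(1+u+v)$.
\end{proof}

We first apply this to powers of $a$. Let $\Phi_p$ denote the function $\Phi$ belonging to $f(s)=s^{p-1}$.

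\begin{lem}\label{Lp}
There is $C>0$ such that for all $p\ge m+1$,
\begin{equation}\label{Phiest}
\frac{a^p-1}{\lambda p}\le\Phi_p\le\min\{u^p,\lambda(a^p+1)\}
\end{equation}
and, on $(0,T)$,
\begin{equation}\label{Lpineq}
\ddt\io\Phi_p+\io\Phi_p+\frac\delta{4p}\io\big|\na a^{\frac{p+m-1}2}\big|^2+\mu\io a^{p+1}\le Cp\io\big(Ba^{p+1-m}+a^{p+2-m}+a^p+B\big).
\end{equation}
\end{lem}
\begin{proof}
For $s\le u$ we have $A(s,w)\le a$. Hence $\Phi_p\le ua^{p-1}$ and $\Theta\le(p-1)ua^{p-m}$. Together with \eqref{au}, this gives the upper bound in \eqref{Phiest}. The lower bound follows from $\Phi_p=\int_0^a\sigma^{p-1}U_\sigma(\sigma,w)\,d\sigma$ and \eqref{Uest}.

Now take $\psi\equiv1$ in \eqref{testineq}. Since $k\ge\delta a^{m-1}$,
\[
\frac12kf'(a)|\na a|^2\ge\frac{2\delta(p-1)}{(p+m-1)^2}\big|\na a^{\frac{p+m-1}2}\big|^2\ge\frac\delta{4p}\big|\na a^{\frac{p+m-1}2}\big|^2.
\]
The right-hand side of \eqref{testineq} is at most $Cp\io ua^{p-m}(B+u)+\mu\io ua^{p-1}$. Adding $\io\Phi_p$ to both sides and using \eqref{au}, we obtain \eqref{Lpineq}.
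\end{proof}

Remodeling is responsible for the term $a^{p+2-m}$. As $m>1$, it can be absorbed whatever its coefficient is.

\begin{lem}\label{Lpbd}
For each $p\ge m+1$ we have $\sup_{t\le T}\io a^p(\cdot,t)\le C(p)B^{\frac{p+\beta}{\beta+m-1}}$.
\end{lem}
\begin{proof}
There is $c(p)>0$ such that
\[
c(p)\io a^{p+\beta}\le\frac\delta{4p}\io\big|\na a^{\frac{p+m-1}2}\big|^2+\mu\io a^{p+1}+1.
\]
This is obvious in case (II). In case (I) it follows from Lemma \ref{GN}(ii) with $s=\frac2{p+m-1}$, because $\io a\le\io u\le C$.

The exponents $p+1-m$, $p+2-m$ and $p$ are smaller than $p+\beta$. Young's inequality therefore turns \eqref{Lpineq} into
\[
\ddt\io\Phi_p+\io\Phi_p\le C(p)B^{\frac{p+\beta}{\beta+m-1}}.
\]
ODE comparison and \eqref{Phiest} give the claim.
\end{proof}

Next we run the iteration of \cite[Lemma 3.12]{LL} for $a$, keeping track of the dependence on $B$.

\begin{lem}\label{moser}
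For each $\gamma>\frac1{\beta+m-1}$ we have $N\le C(\gamma)B^\gamma$.
\end{lem}
\begin{proof}
Let $p_0\ge m+1$, and define
\[
p_j:=m-1+2^j(p_0-m+1),\qquad S_j:=\max\Big\{W^{p_j},\sup_{t\le T}\io a^{p_j}(\cdot,t)\Big\}.
\]
For $j\ge1$ and $p=p_j$, the function $\varphi:=a^{\frac{p+m-1}2}$ equals $a^{p_{j-1}}$. Since $a^{p+2-m}\le Na^{p+1-m}$, the right-hand side of \eqref{Lpineq} is at most $c_1pBN(\io\varphi^2+1)$ with some $c_1\ge1$. Lemma \ref{GN}(i) with $\eps=\delta/(4c_1p^2BN)$ gives
\[
\ddt\io\Phi_p+\io\Phi_p\le Cp^{n+1}(BN)^{1+\frac n2}S_{j-1}^2.
\]
At $t=0$ we have $\Phi_p\le W^p\le S_{j-1}^2$, because $p_j\le2p_{j-1}$. ODE comparison and \eqref{Phiest} thus show that
\[
S_j\le c_2p_j^{n+2}(BN)^{1+\frac n2}S_{j-1}^2\quad\text{for all }j\ge1
\]
with some $c_2\ge1$. As $p_j\le2^jp_0$, the series $\sum_j2^{-j}\ln(c_2p_j^{n+2})$ converges, and induction yields
\[
S_j^{2^{-j}}\le C(p_0)(BN)^{1+\frac n2}S_0.
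\]
By \eqref{au}, $\liminf_{j\to\infty}S_j^{1/p_j}\ge N/\lambda$. Moreover, $2^{-j}p_j\to p_0-m+1$. Using Lemma \ref{Lpbd} for $S_0$, we arrive at
\[
N^{p_0-m-\frac n2}\le C(p_0)B^{1+\frac n2+\frac{p_0+\beta}{\beta+m-1}}.
\]
It remains to choose $p_0$ large.
\end{proof}

We turn to the converse estimate. Extend $u$ by zero to $t<0$. For $x\in\Ob$ and $r>0$ let $\psi_{x,r}(y):=e^{-|x-y|/r}$, so that
\begin{equation}\label{psi}
|\na\psi_{x,r}|\le\frac1r\psi_{x,r},\qquad\io\psi_{x,r}\le Cr^n.
\end{equation}
In case (I) put $\Lambda:=0$. In case (II) put
\begin{equation}\label{Lambda}
\Lambda:=\sup\Big\{r^{2\alpha-n-2}\int_{t-r^2}^t\io\psi_{x,r}u^2\ :\ x\in\Ob,\ t\in(0,T],\ r\in(0,1]\Big\}.
\end{equation}
This number is finite, since $u$ is bounded on $\Ob\times[0,T]$.

\begin{lem}\label{signal}
For all $t\in(0,T]$ and $r\in(0,1]$,
\begin{equation}\label{vsup}
\|v(\cdot,t)\|_{W^{1,\infty}(\Om)}\le C(1+\sqrt\Lambda)r^{1-\alpha}+CrN.
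\end{equation}
In case (II) we also have, for all $x\in\Ob$,
\begin{equation}\label{vloc}
\io\psi_{x,r}\big(v^2+|\na v|^2\big)(\cdot,t)\le C(1+\Lambda)r^{n+2-2\alpha}.
\end{equation}
\end{lem}
\begin{proof}
Write $v(\cdot,t)=v_1+v_2$ with the nonnegative functions
\[
v_1=e^{t(\Delta-1)}v_0+\int_{r^2}^\infty e^{s(\Delta-1)}u(\cdot,t-s)\,ds,\qquad v_2=\int_0^{r^2}e^{s(\Delta-1)}u(\cdot,t-s)\,ds.
\]
By Lemmata \ref{heat} and \ref{mass}, the initial datum and the range $s\ge1$ contribute at most $C$ to $|\na v_1|$.

We cover $(r^2,1)$ by the intervals $[\rho^2/4,\rho^2]$ with $\rho=2^{-j}>r$, $j\ge0$. By \eqref{kernel}, the contribution of one such interval to $|\na v_1(x)|$ is at most
\[
C\rho^{-n-1}\int_{t-\rho^2}^t\io\psi_{x,\rho}u.
\]
In case (I) this is at most $C\rho^{1-n}=C\rho^{1-\alpha}$, by Lemma \ref{mass}. In case (II) it is at most $C\sqrt\Lambda\rho^{1-\alpha}$, by the Cauchy--Schwarz inequality and \eqref{psi}. Summing over $\rho$ and using $\io v_1\le\io v\le C$, we get
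\begin{equation}\label{v1}
\|v_1\|_{W^{1,\infty}(\Om)}\le C(1+\sqrt\Lambda)r^{1-\alpha}.
\end{equation}
Furthermore, $v_2\le r^2N$, and $|\na v_2|\le CrN$ by \eqref{kernel}. This proves \eqref{vsup}.

For \eqref{vloc}, note that $v_2=z(\cdot,t)$, where $z$ solves the Neumann problem for $z_t=\Delta z-z+u$ and vanishes at time $(t-r^2)_+$. We test this equation with $\psi z_t$, $\psi=\psi_{x,r}$, and use \eqref{psi}:
\begin{align*}
\io\psi z_t^2+\frac12\ddt\io\psi(z^2+|\na z|^2)&=\io\psi uz_t-\io z_t\na\psi\cdot\na z\\
&\le\io\psi z_t^2+\frac12\io\psi u^2+\frac1{2r^2}\io\psi|\na z|^2.
\end{align*}
Gronwall's lemma gives $\io\psi(v_2^2+|\na v_2|^2)\le e\Lambda r^{n+2-2\alpha}$. The corresponding bound for $v_1$ follows from \eqref{v1} and \eqref{psi}.
\end{proof}

To bound $\Lambda$, we apply Lemma \ref{test} with an $f$ that is bounded, which makes \eqref{testineq} a local mass balance. The point is to estimate the logistic loss at scale $r$ by the flux at the much larger scale $r^{2-m}$.

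\begin{lem}\label{morrey}
In case (II) we have $\Lambda\le C$.
\end{lem}
\begin{proof}
Here $1<m<2$. Fix $x\in\Ob$, $t\in(0,T]$ and $r\in(0,1]$. With a constant $K_0\ge W$ to be chosen, let
\[
R:=r^{2-m}\in[r,1],\qquad\psi:=\psi_{x,R},\qquad K:=K_0r^{-2},\qquad\text{so that }K^{2-m}=K_0^{2-m}R^{-2}.
\]
Define $f(s):=0$ for $s\le K$ and $f(s):=\big(1-(K/s)^{2-m}\big)^2$ for $s>K$. Then $f\in C^1$, $0\le f\le1$, and
\[
f'(s)=2(2-m)K^{2-m}s^{m-3}\sqrt{f(s)}\quad\text{for }s>K.
\]
We estimate the terms of \eqref{testineq} pointwise. The constants $c_1,c_2$ below do not depend on $K_0$.

On $\{a>K\}$ we have $u\le\lambda a$, and hence $k\le\lambda\delta^{-1}(2a)^{m-1}$. Since $s^{2-m}f'(s)\le2K^{2-m}/s$ for $s>K$ and $f'=0$ otherwise,
\[
ua^{2-m}f'(a)\le2\lambda K_0^{2-m}R^{-2},\qquad\Theta\le2K^{1-m}u.
\]
In particular, $\Theta\,(1+u+v)\le4K_0^{1-m}(u^2+v^2+1)$.

The diffusive flux vanishes outside $\{a>K\}$. On this set, \eqref{psi} and Young's inequality give
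\[
f(a)k|\na a||\na\psi|\le\frac12\psi kf'(a)|\na a|^2+\frac{\psi kf(a)^2}{2R^2f'(a)}\le\frac12\psi kf'(a)|\na a|^2+c_1K_0^{m-2}\psi u^2.
\]
Next,
\[
\chi f(a)u|\na v||\na\psi|+\mu\psi f(a)u\le\frac\mu{16}\psi u^2+C\psi\big(R^{-2}|\na v|^2+1\big).
\]
Finally, either $a\ge2^{1/(2-m)}K$ and $f(a)\ge\frac14$, or $u\le\lambda2^{1/(2-m)}K$. Thus $f(a)u^2\ge\frac14u^2-CK^2$.

For $y:=\io\psi\Phi$ these estimates yield
\begin{align*}
y'+\frac\mu4\io\psi u^2\le{}&\Big(\frac\mu{16}+c_2K_0^{1-m}+c_2K_0^{m-2}\Big)\io\psi u^2\\
&+C(K_0)\Big(R^{-2}\io\psi(v^2+|\na v|^2)+r^{-4}R^n\Big).
\end{align*}
Both powers of $K_0$ in the first bracket are negative, so we can fix $K_0$ such that this bracket is at most $\frac\mu8$. As $0\le\Phi\le u$, we also have $r^{-2}y\le\frac\mu{16}\io\psi u^2+Cr^{-4}R^n$. Using \eqref{vloc} with radius $R$, we obtain
\[
y'+r^{-2}y+\frac\mu{16}\io\psi u^2\le C(1+\Lambda)R^{n-2\alpha}+Cr^{-4}R^n\quad\text{on }(0,T).
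\]
Moreover $y(0)=0$, because $a\le u_0\le K$ at time zero. We multiply by $e^{(s-t)/r^2}$ and integrate over $s\in(0,t)$. Since $\psi_{x,r}\le\psi$, this gives
\[
r^{2\alpha-n-2}\int_{t-r^2}^t\io\psi_{x,r}u^2\le C(1+\Lambda)\Big(\frac rR\Big)^{2\alpha-n}+Cr^{2\alpha-n-4}R^n.
\]
By the definition of $\alpha$ and by \eqref{m}, $2\alpha-n=4-n(2-m)>0$. Hence $r^{2\alpha-n-4}R^n=1$, and $(r/R)^{2\alpha-n}=r^{(m-1)(2\alpha-n)}$ is a positive power of $r$.

Consequently there is a constant $r_1\in(0,1)$ such that the expression in \eqref{Lambda} is at most $\frac12\Lambda+C$ for $r\le r_1$. For $r\in(r_1,1]$ it is bounded by Lemma \ref{mass}. Thus $\Lambda\le\frac12\Lambda+C$, and the claim follows because $\Lambda<\infty$.
\end{proof}

\begin{lem}\label{bdd}
There is $C>0$ such that \eqref{bound} holds for all $t\in(0,\Tm)$.
\end{lem}
\begin{proof}
In both cases $\Lambda\le C$. Taking $r=N^{-1/\alpha}$ in \eqref{vsup}, we find $B\le CN^{2-2/\alpha}$. By \eqref{gap} we can choose $\gamma>\frac1{\beta+m-1}$ with $\gamma(2-\frac2\alpha)<1$. Lemma \ref{moser} then gives $N\le CN^{\gamma(2-2/\alpha)}$. So $N$ and $B$ are bounded independently of $T$, and $w\le W$ by Lemma \ref{local}.
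\end{proof}

These bounds say nothing about $\na w$, which appears in \eqref{ext} and is driven by $\na u$. The next lemma closes this loop.

\begin{lem}\label{global}
We have $\Tm=\infty$.
\end{lem}
\begin{proof}
Assume that $\Tm<\infty$. In this proof, constants may depend on $D$, on the data and on $\Tm$. By Lemma \ref{bdd}, the functions $u,a,v,\na v,w,w_t$ are bounded, and $D(u)$ and $U_\sigma(a,w)$ lie between positive constants. The $L^q$ theory for \eqref{veq} shows that $v\in W^{2,1}_q(\Om\times(0,\Tm))$ for all $q<\infty$. From \eqref{F},
\begin{equation}\label{Fest}
|F|\le C\big(1+|\na a|^2+|\na w|^2+|\Delta v|\big).
\end{equation}
Let $t_0=\Tm/2$, and take $r_0,\kappa$ from Lemma \ref{localest}. Fix $G_0\ge\max\{r_0^{-1},t_0^{-1/2}\}$ such that $|\na a|\le G_0$ for $t\le t_0$. For $t\in(t_0,\Tm)$ put
\[
G=G(t):=G_0+\sup_{s\le t}\|\na w(\cdot,s)\|_\infty,\qquad H=H(t):=\sup_{s\le t}\|\na a(\cdot,s)\|_\infty.
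\]
We claim that
\begin{equation}\label{linear}
H(t)\le CG(t)\quad\text{for all }t\in(t_0,\Tm).
\end{equation}

We may assume $H>G$. Then $H=|\na a(x_1,t_1)|$ for some $x_1\in\Ob$ and $t_1\in(t_0,t]$, and we centre all cylinders at $(x_1,t_1)$. Apply Lemma \ref{localest}(i) to \eqref{ueq} with $r=1/G$ and $J=\chi u\na v+\xi u\na w$. Since $r|J|\le C$, we obtain $[u]_{\kappa,Q_{1/(2G)}}\le CG^\kappa$. The same bound holds for $w$, because $|\na w|\le G$ and $|w_t|\le C$. It therefore also holds for $a=A(u,w)$ and for $D(u)$.

Now let $\eps\in(0,\frac12]$ and $\rho:=\eps/H\le1/(2G)$. We apply Lemma \ref{localest}(ii) with $q=n+3$ to the first equation of \eqref{asys} in $Q_\rho$. By \eqref{Fest}, $|F|\le C(H^2+|\Delta v|)$ there, and so
\[
\eps=\rho|\na a(x_1,t_1)|\le C\Big((G\rho)^\kappa+\rho^2H^2+\rho^{2-\frac{n+2}q}\Big)\le c_1\Big(\frac GH\Big)^\kappa+c_1\eps^2.
\]
In the last step we used $\rho^{2-(n+2)/q}\le\rho\le G/H\le1$. The constant $c_1\ge1$ does not depend on $\eps$ or $t$, so the choice $\eps=1/(2c_1)$ gives \eqref{linear}.

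Differentiating $w_t=h(U(a,w),v,w)$ and using \eqref{linear}, we get
\[
|\na w_t|\le C(1+|\na a|+|\na w|)\le CG(t).
\]
Thus $G(t)\le C+C\int_{t_0}^tG$, and Gronwall's lemma shows that $\na w$ and $\na a$ are bounded in $\Om\times(0,\Tm)$.

By Lemma \ref{localest}(i), $D(u)$ is now H\"older continuous up to $\Tm$. By \eqref{Fest}, $F\in L^q$ for all $q<\infty$. The $L^q$ theory gives $a\in W^{2,1}_q$ for all such $q$, and hence $a,v\in Y_{\Tm}$. The ODE for $w$ then yields $w\in Y_{\Tm}$. Schauder estimates give first $v\in X_{\Tm}$, so that $F\in C^{\vartheta,\vartheta/2}$, and then $a\in X_{\Tm}$. This contradicts \eqref{ext}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
The solution from Lemma \ref{local} is global by Lemma \ref{global}. By Lemma \ref{bdd} it satisfies \eqref{bound}, with a constant depending only on $\Om,\chi,\xi,\eta,\mu,m,\delta$ and $M$.
\end{proof}

\section{Passage to degenerate diffusion. Proof of Theorem \ref{T2}}\label{s4}
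We now work under the hypotheses of Theorem \ref{T2} and write $\mathcal D(s):=\int_0^sD$.

\begin{defn}\label{weak}
A global weak solution of \sys\ is a triple of nonnegative functions $u,v,w\in L^\infty_{loc}(\Ob\times[0,\infty))$ with $\mathcal D(u),v,w\in L^2_{loc}([0,\infty);W^{1,2}(\Om))$ such that for all $\varphi\in C_0^\infty(\Ob\times[0,\infty))$,
\begin{align*}
-\iint u\varphi_t-\io u_0\varphi(\cdot,0)&=-\iint\big(\na\mathcal D(u)-\chi u\na v-\xi u\na w\big)\cdot\na\varphi+\mu\iint u(1-u-w)\varphi,\\
-\iint v\varphi_t-\io v_0\varphi(\cdot,0)&=-\iint\na v\cdot\na\varphi+\iint(u-v)\varphi,\\
-\iint w\varphi_t-\io w_0\varphi(\cdot,0)&=\iint h(u,v,w)\varphi,
\end{align*}
where the double integrals extend over $\Om\times(0,\infty)$.
\end{defn}

For $\eps\in(0,1)$ choose $D_\eps\in C^\infty([0,\infty))$ with $D+\frac\eps2\le D_\eps\le D+\eps$. Then $D_\eps$ satisfies \eqref{Dplus}, and \eqref{D} with $\delta/2$ in place of $\delta$. The data
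\[
u_{0\eps}=e^{\eps\Delta}u_0+\eps,\qquad v_{0\eps}=e^{\eps\Delta}v_0,\qquad w_{0\eps}=\big(e^{\eps\Delta}\sqrt{w_0}+\eps\big)^2
\]
satisfy \eqref{data}, and \eqref{M} with some $M$ independent of $\eps$. They converge to $u_0,v_0,w_0$ in $L^2(\Om)$, and $\io|\na w_{0\eps}|^2/w_{0\eps}\le4\io|\na\sqrt{w_0}|^2$.

Theorem \ref{T1} provides corresponding classical solutions $(u_\eps,v_\eps,w_\eps)$ with $u_\eps,w_\eps>0$, which obey \eqref{bound} uniformly in $\eps$. For compactness we use an entropy of the kind employed in \cite{CPZ,ZSU}.

\begin{lem}\label{entropy}
For each $T>0$ there is $C(T)>0$ such that for all $\eps\in(0,1)$,
\[
\sup_{t\le T}\io|\na w_\eps|^2+\int_0^T\io|D_\eps(u_\eps)\na u_\eps|^2+\int_0^T\io|\Delta v_\eps|^2\le C(T).
\]
\end{lem}
\begin{proof}
We omit the index $\eps$ on the solution. Testing \eqref{ueq} with $1+\ln u$ and \eqref{veq} with $-2\Delta v$, we obtain from \eqref{bound} that
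\begin{align*}
\ddt\io u\ln u+\io\frac{D_\eps(u)}u|\na u|^2&\le\xi\io\na u\cdot\na w+\frac12\io|\Delta v|^2+C,\\
\ddt\io|\na v|^2+\io|\Delta v|^2&\le C.
\end{align*}
With $g:=-v+\eta(1-u-w)\le\eta$ we have $w_t=gw$, and therefore
\begin{align*}
\frac12\ddt\io\frac{|\na w|^2}w&=\io\na w\cdot\na g+\frac12\io g\frac{|\na w|^2}w\\
&\le-\eta\io\na u\cdot\na w+\frac{1+\eta}2\io\frac{|\na w|^2}w+\frac12\io w|\na v|^2.
\end{align*}
We multiply the last inequality by $\xi/\eta$ and add all three, so that the terms with $\na u\cdot\na w$ cancel. Thus
\[
y:=\io(u\ln u+1)+\io|\na v|^2+\frac\xi{2\eta}\io\frac{|\na w|^2}w\ge0
\]
satisfies
\[
y'+\io\frac{D_\eps(u)}u|\na u|^2+\frac12\io|\Delta v|^2\le(1+\eta)y+C.
\]
Since $y(0)$, $w$ and $uD_\eps(u)$ are bounded uniformly in $\eps$, Gronwall's lemma gives the claim.
\end{proof}

\begin{lem}\label{conv}
There are bounded nonnegative functions $u,v,w$ and a sequence $\eps\searrow0$ along which, for every $T>0$,
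\begin{align*}
(u_\eps,v_\eps,w_\eps)&\to(u,v,w)&&\text{a.e.\ in }\Om\times(0,T),\\
(D_\eps(u_\eps)\na u_\eps,\na v_\eps,\na w_\eps)&\rightharpoonup(\na\mathcal D(u),\na v,\na w)&&\text{in }L^2(\Om\times(0,T)).
\end{align*}
\end{lem}
\begin{proof}
By a diagonal argument it suffices to consider one $T$. Lemma \ref{entropy}, \eqref{bound} and the equations show that $v_\eps$ and $w_\eps$ are bounded in $W^{1,2}(\Om\times(0,T))$. Rellich's theorem gives the assertions about these two components.

Likewise, $u_{\eps t}$ is bounded in $L^2(0,T;(W^{1,2}(\Om))^*)$. By \cite[Cor.~4]{Simon}, a subsequence of $u_\eps$ converges to some $u$ strongly in $C^0([0,T];(W^{1,2}(\Om))^*)$ and weakly-$*$ in $L^\infty(\Om\times(0,T))$. Since $|\na u_\eps^m|\le\frac m\delta|D_\eps(u_\eps)\na u_\eps|$, the functions $u_\eps^m$ are bounded in $L^2(0,T;W^{1,2}(\Om))$. Therefore
\[
\int_0^T\io|u_\eps-u|^{m+1}\le\int_0^T\io(u_\eps-u)u_\eps^m-\int_0^T\io(u_\eps-u)u^m\to0,
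\]
and $u_\eps\to u$ a.e.\ along a further subsequence. Then $\int_0^{u_\eps}D_\eps\to\mathcal D(u)$ boundedly and a.e. The gradients $D_\eps(u_\eps)\na u_\eps$ of these functions are bounded in $L^2$, so they converge weakly to $\na\mathcal D(u)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
The approximate solutions satisfy the identities of Definition \ref{weak}, with $D_\eps$ and the regularized data. By Lemma \ref{conv} and dominated convergence, $u_\eps,v_\eps,w_\eps$ converge strongly in $L^q_{loc}(\Ob\times[0,\infty))$ for every $q<\infty$. Hence the reaction terms converge, and $u_\eps\na v_\eps$ and $u_\eps\na w_\eps$ converge weakly to $u\na v$ and $u\na w$. So $(u,v,w)$ is a global weak solution. It inherits \eqref{bound} by weak-$*$ lower semicontinuity of the norms.
\end{proof}

\end{document}
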